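\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\indic}{\mathbf 1}
\newcommand{\Eg}{E_{\operatorname{gap}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theo}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Disordered TBG at Chern number zero]{Localization and delocalization at Chern number zero in twisted bilayer graphene}
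\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can disorder localize the flat bands of twisted bilayer graphene, whose Chern numbers add up to zero? We show that what protects them is particle-hole symmetry, and not $C_{2z}T$ symmetry or the Euler class. At every generic magic angle we construct arbitrarily weak smooth alloy-type potentials, with $C_{2z}T$-invariant law, that localize every state of both flat bands. This disproves the existence of the mobility edge at zero mass asserted by Becker, Oltman and Vogel. Particle-hole symmetric disorder, which includes random tunnelling, heterostrain and mass, meets a parity obstruction instead. If its law is also $C_{2z}T$-invariant, then zero energy is delocalized for the full Bistritzer-MacDonald Hamiltonian, at every twist angle and every disorder strength. For a class of such sign-indefinite potentials we prove a Wegner estimate with the optimal volume factor, and deduce that the upper transport exponent at zero energy is at least the diffusive value $1/2$.
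\end{abstract}
\maketitle

\section{Introduction}

At a magic angle, the chiral model of twisted bilayer graphene (TBG) \cite{BM11,TKV19} has two flat bands at zero energy, with Chern numbers $+1$ and $-1$. A substrate separates them by a mass term. Each band then contains a delocalized energy under weak disorder, because a non-zero Chern number is incompatible with complete localization. This mechanism goes back to \cite{BES94,GKS07}. It was applied to TBG by Becker, Oltman and Vogel \cite{BOV} and to general lattice Chern insulators in \cite{PRR26}.

Without a substrate the two bands overlap and the total Chern number vanishes. What remains is an Euler class, defined by the $C_{2z}T$ symmetry. Disorder can preserve that symmetry only in distribution, which leads to our first question.

\begin{que}\label{que1}
Can disorder with a $C_{2z}T$-invariant law localize all states of the two flat bands?
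\end{que}

According to \cite{BOV} it cannot, and a mobility edge always survives. We prove in Theorem \ref{theo:loc} that it can. Physics results on weak localization in Euler bands \cite{KLFY26} and on the instability of fragile topology \cite{HVH26} point in the same direction. The recent proof of pure point spectrum for the planar Anderson model \cite{OAI26} concerns a real lattice operator and does not cover our setting.

This leaves open whether anything protects TBG at zero mass.

\begin{que}\label{que2}
Which kinds of disorder leave TBG delocalized without a Chern number? At what energy does this happen, and how fast do wavepackets spread?
\end{que}

Our answer rests on an antiunitary particle-hole symmetry with square $-1$. Song, Lian, Regnault and Bernevig \cite{SLRB21} showed that it gives the periodic model a $\ZZ_2$ anomaly. It acts pointwise, so it survives arbitrary disorder in the tunnelling between the layers. We show that it forces an index of the Fermi projection to be even, while $C_{2z}T$ symmetry of the law forces the same index to be odd. The index therefore cannot exist. The idea that a symmetry of the ensemble can hold a system at a topological transition comes from the physics literature \cite{OGM07,FK12,FHEA14}.

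\subsection{Bistritzer-MacDonald Hamiltonian and its symmetries}
Let $\Gamma\subset\CC$ be the triangular lattice of \cite{BOV}, and let $U,U_0$ be smooth $\Gamma$-periodic tunnelling potentials with $U_0(-z)=\overline{U_0(z)}$. For $\alpha\in\CC$ and $m,\alpha_0\in\RR$ we define, on $L^2(\CC;\CC^4)$ with domain $H^1$,
\[
H(m,\alpha,\alpha_0)=\begin{pmatrix} m+\alpha_0C_0&D(\alpha)^*\\ D(\alpha)&-m+\alpha_0C_0\end{pmatrix},
\]
where $D_{\bar z}=-i\partial_{\bar z}$ and
\[
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad
C_0=\begin{pmatrix}0&U_0(z)\\ \overline{U_0(z)}&0\end{pmatrix}.
\]
The chiral limit is $\alpha_0=0$. The parameter $\alpha$ is \emph{magic} if $D(\alpha)+k$ has a kernel on $L^2(\CC/\Gamma;\CC^2)$ for every $k\in\CC$. For a \emph{generic} magic angle in the sense of \cite[Def.~3]{BOV}, the eigenvalue $0$ of $H(0,\alpha,0)$ has distance $\Eg>0$ from the rest of the spectrum \cite{BHZ22,BHZ23}. This gap is the only consequence of genericity that we use.

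A \emph{potential} is a bounded function with values in the Hermitian $4\times4$ matrices. We need two antiunitary operators,
\[
\PT=\begin{pmatrix}0&\mathcal Q\\ \mathcal Q&0\end{pmatrix},\quad \mathcal Qf(z)=\overline{f(-z)},\qquad
\mathcal C=\begin{pmatrix}0&J\\ J&0\end{pmatrix},\quad J\begin{pmatrix}f_1\\ f_2\end{pmatrix}=\begin{pmatrix}\bar f_2\\ -\bar f_1\end{pmatrix}.
\]
The first is the $C_{2z}T$ symmetry and the second is the particle-hole symmetry. They satisfy $(\PT)^2=1$, $\mathcal C^2=-1$ and
\[
\PT\,H(m,\alpha,\alpha_0)\,\PT=H(-m,\alpha,\alpha_0),\qquad \mathcal C H(m,\alpha,\alpha_0)\mathcal C^{-1}=-H(m,\alpha,\alpha_0).
\]
A potential anticommutes with $\mathcal C$ exactly when it takes values in the ten-dimensional real space
\[
\mathfrak p=\left\{\begin{pmatrix}m+C&W^*\\ W&-m+C\end{pmatrix};\ m\in\RR,\ C=C^*,\ \tr C=\tr W=0\right\}.
\]
The off-diagonal entries of $C$ and $W$ are the tunnelling amplitudes. Their diagonal entries describe a displacement field and heterostrain. A scalar electrostatic potential is not of this form.

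We write $\indic_\gamma$ for the indicator function of the fundamental cell centred at $\gamma\in\Gamma$, and $\Vert\cdot\Vert_1$, $\Vert\cdot\Vert_2$ for the trace and Hilbert-Schmidt norms. As usual, $\langle z\rangle=(1+|z|^2)^{1/2}$.

\subsection{Anderson model and complete localization}
Our first result answers Question \ref{que1}.

\begin{theo}[Complete localization]\label{theo:loc}
Let $\alpha$ be a generic magic angle, $H_0=H(0,\alpha,0)$ and $I=[-\Eg/2,\Eg/2]$. There is $\lambda_1>0$ with the following property. For every $\lambda_0\in(0,\lambda_1]$ there are $\delta>0$, a bounded probability density $g$ on $[0,1]$, and a smooth compactly supported potential $u\ge0$ with
\[
u(0)>0,\qquad \PT\,u\,\PT=u,\qquad 0<\sum_{\gamma\in\Gamma}u(\bullet-\gamma)\le1,
\]
such that the following holds. Let $(X_\gamma)$ be i.i.d.\ with density $g$, let $\lambda\in[\lambda_0,\lambda_1]$, and let $R$ be a $\Gamma$-periodic potential with $\Vert R\Vert_\infty\le\delta$. Then
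\begin{equation}\label{eq:anderson}
H=H_0+R+\lambda\sum_{\gamma\in\Gamma}X_\gamma u(\bullet-\gamma)
\end{equation}
almost surely has pure point spectrum in $I$, with exponentially decaying eigenfunctions. Moreover, for all $p>0$,
\begin{equation}\label{eq:DL}
\mathbf E\sup_{|f|\le1}\big\Vert\langle z\rangle^{p/2}f(H)\indic_I(H)\indic_0\big\Vert_2^2<\infty,
\end{equation}
where the supremum is over Borel functions.
\end{theo}

The interval $I$ contains all the spectrum that comes from the flat bands. The term $R$ allows small deviations from the magic angle and from the chiral limit. For $R=0$ the law of $H$ is invariant under $\PT$.

\begin{rem}
The disorder in \eqref{eq:anderson} satisfies Case 2 of \cite[Assumption 7]{BOV}. For such disorder, \cite[Theo.~11]{BOV} asserts polynomial growth of the moments in \eqref{eq:DL} once $\lambda$ is below a threshold $\varepsilon(m,\alpha)$. Theorem \ref{theo:loc} shows that this is false for $m=0$. The argument in \cite[App.~B]{BOV} uses switch functions $\Theta$ multiplied by sublattice projections $\pi_i$. It needs $[P,\pi_i\Theta]$ to be concentrated near the jump of $\Theta$, which fails when the spectral projection $P$ does not commute with $\pi_i$. The case $m>0$ is not affected.
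\end{rem}

\subsection{Delocalization at zero energy}
We now turn to Question \ref{que2}. Here $\alpha$ and $\alpha_0$ are arbitrary, and we assume neither independence nor smallness of the disorder.

\begin{assumption}[Particle-hole symmetric disorder]\label{ass:ph}
$H=H(0,\alpha,\alpha_0)+V$, where $V$ is a uniformly bounded measurable random potential with values in $\mathfrak p$, stationary and ergodic under translations by $\Gamma$.
\end{assumption}

We use a weak notion of localization, so that its failure is a strong statement. It is the Sobolev condition of \cite{BES94}, with a cutoff at high energies.

\begin{defi}\label{def:loc}
We call $E$ a \emph{localized Fermi energy} if it is almost surely not an eigenvalue of $H$ and if, for some real $\chi\in C_c^\infty(\RR)$ equal to one near $E$,
\begin{equation}\label{eq:sobolev}
\mathbf E\big\Vert\langle z\rangle\,\chi(H)\indic_{(-\infty,E)}(H)\indic_0\big\Vert_2^2<\infty .
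\end{equation}
\end{defi}

Every energy at which multi-scale analysis applies has this property. Indeed, \eqref{eq:DL} holds there and eigenvalues have finite multiplicity \cite{GK01,GK06}, so by ergodicity a fixed energy is almost surely not an eigenvalue.

\begin{theo}[Parity obstruction]\label{theo:parity}
Let $H$ satisfy Assumption \ref{ass:ph}.
\begin{enumerate}
\item If $\PT\,V\,\PT$ has the same law as $V$, then $0$ is not a localized Fermi energy.
\item Suppose instead that $\Vert V\Vert_\infty<d(-E_0,\Spec H(0,\alpha,\alpha_0))$ for some $E_0>0$. If $0$ is a localized Fermi energy, then the Hall index $\ind\big(Q\frac z{\langle z\rangle}Q\big)$ of $Q=\indic_{(-E_0,0)}(H)$ is almost surely odd.
\end{enumerate}
\end{theo}

The Hall index vanishes for spectral projections in a region of complete localization \cite{BES94,GKS07}. By part (2), particle-hole symmetry alone therefore prevents the complete localization of isolated flat bands. The role of $C_{2z}T$ is to fix a delocalized energy at exactly zero. The power of $\langle z\rangle$ in \eqref{eq:sobolev} cannot be lowered: for $\alpha=\alpha_0=0$ and $V=0$ the kernel decays like $|z|^{-2}$.

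\subsection{IDS and transport}
To pass from Theorem \ref{theo:parity} to dynamics we need continuity of the integrated density of states (IDS),
\[
\mathcal N(I)=|\CC/\Gamma|^{-1}\,\mathbf E\Vert\indic_I(H)\indic_0\Vert_2^2 .
\]
No non-zero element of $\mathfrak p$ has a sign, so the usual monotonicity is absent. The same difficulty arises for off-diagonal disorder, for which \cite{BOV} notes that no Wegner estimate is known. We treat both cases.

\begin{assumption}[Sign-indefinite alloys]\label{ass:alloy}
Let $K$ be a compact interval, let $e_1,\dots,e_d$ be Hermitian matrices, and let $0\le\phi\in C_c^\infty(\CC)$ be non-zero. Let $(X_{n,a})$ be i.i.d.\ with a bounded density $g$ supported in $[-1,1]$. For $N\in\mathbb N$ we set
\[
H=H(m,\alpha,\alpha_0)+\sum_{n\in\Gamma/N}\sum_{a=1}^dX_{n,a}\,u_{n,a},\qquad u_{n,a}(z)=\phi(N(z-n))\,e_a .
\]
We assume one of the following.
\begin{enumerate}
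\item \emph{Case 1:} the $e_a$ span $\mathfrak p$.
\item \emph{Case 2:} the $e_a$ span the matrices $\left(\begin{smallmatrix}0&W^*\\ W&0\end{smallmatrix}\right)$ with $W\in\CC^{2\times2}$, $\alpha_0=0$, and $\pm m\notin K$.
\end{enumerate}
We write $H_\ell$ for the corresponding operator on the torus $\CC/\ell\Gamma$.
\end{assumption}

The sizes of the $e_a$, and hence the strengths of the different kinds of disorder, are arbitrary.

\begin{theo}[Wegner estimate]\label{theo:wegner}
Under Assumption \ref{ass:alloy} there is $N_0$ such that, for $N\ge N_0$ and every $\beta<1$,
\[
\mathbf E\tr\indic_I(H_\ell)\le C_{\beta,N}\,|I|^\beta\ell^2
\]
for all intervals $I\subset K$ and all large $\ell$. In particular, the IDS is H\"older continuous of every order $\beta<1$ in the interior of $K$.
\end{theo}

As in \cite{GK04,BOV}, we measure transport by
\[
M(p,\chi,t)=\big\Vert\langle z\rangle^{p/2}e^{-itH}\chi(H)\indic_0\big\Vert_2^2,\qquad
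\mathcal M(p,\chi,T)=\frac1T\int_0^\infty\mathbf EM(p,\chi,t)\,e^{-t/T}\,dt .
\]

\begin{theo}[Dynamical delocalization]\label{theo:transport}
Consider Case 1 of Assumption \ref{ass:alloy} with $m=0$, $K=[-1,1]$ and $N\ge N_0$. Suppose that $\phi$ and $g$ are even, and that $\PT\,e_a\,\PT=\pm e_a$ for each $a$. Then, for every $p>2$ and every real $\chi\in C_c^\infty(\RR)$ equal to one near $0$,
\[
\limsup_{T\to\infty}\frac{\log\mathcal M(p,\chi,T)}{\log T}\ge\frac p2-1 .
\]
\end{theo}

The leading term $p/2$ is that of diffusion. For comparison, the bound obtained from a non-zero Chern number in \cite{GKS07,BOV} is $T^{p/4-6}$. That bound holds for all $T$, while ours holds along a sequence of times.

Two further limitations should be stated. The potential in Theorem \ref{theo:loc} is constructed for the purpose, and its range grows as $\lambda_0\downarrow0$. We also do not settle the conjecture of \cite{BOV} that there is no continuous spectrum near the flat bands in general.

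\smallsection{Outline of article}
\begin{itemize}
\item In Section \ref{sec:loc}, we answer Question \ref{que1} by proving Theorem \ref{theo:loc}.
\item In Section \ref{sec:wegner}, we prove the Wegner estimate.
\item In Section \ref{sec:deloc}, we address Question \ref{que2} and prove Theorems \ref{theo:parity} and \ref{theo:transport}.
\item Appendix \ref{app:landau} describes the flat bands, and Appendix \ref{app:index} constructs the index.
\end{itemize}

\section{Complete localization of the flat bands}\label{sec:loc}

Our random potential is a sum of large plateaus of random heights. At a given energy most plateaus are insulating, and waves can travel only along their edges, in two counter-propagating modes. We decorate the edges so that each of them has, for every relevant energy, a gate where the two modes are gapped. Closed insulating curves can then pass from plateau to plateau through the gates. The use of insulating circuits to start a multi-scale analysis is due to Combes and Hislop \cite{CH96} and Wang \cite{W97}, for Landau Hamiltonians.

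In this section $P$ is the projection onto $\ker H_0$. We use linear coordinates $x=(x_1,x_2)$ in which $\Gamma=\ZZ^2$, write $|x|$ for the maximum norm, and set $\Lambda_\ell(y)=\{|x-y|<\ell/2\}$ and $\Lambda_\ell=\Lambda_\ell(0)$. We abbreviate $\Vert\psi\Vert_\Lambda=\Vert\psi\Vert_{L^2(\Lambda)}$.

\subsection{Gapped walls}
For $M\ge1$, let $\mathcal W_M$ be the set of potentials $W$ with
\[
\Vert W\Vert_\infty\le M,\qquad \Vert PW\psi\Vert\ge M^{-1}\Vert\psi\Vert\quad\text{for }\psi\in\ran P .
\]
This set is invariant under $\PT$ and under translations by $\Gamma$. It contains every $W$ with $M^{-1}\le\pm W\le M$. A perturbation of norm at most $1/(2M)$ maps it into $\mathcal W_{2M}$.

The next lemma says that an element of $\mathcal W_M$ can change sign across a line. Here the cancellation of the two Chern numbers is used.

\begin{lemm}[Walls]\label{lemm:wall}
There is $M_0$ such that, for $j=1,2$ and $b\in\RR$, there is a smooth $W\in\mathcal W_{M_0}$ with $\Vert W\Vert_\infty\le1$,
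\[
W\ge M_0^{-1}\ \text{ for }x_j\le b-1,\qquad W\le-M_0^{-1}\ \text{ for }x_j\ge b+1 .
\]
\end{lemm}

\begin{proof}
By Lemma \ref{lemm:landau}, $\ker D(\alpha)=\Psi\mathcal L$. Here $\mathcal L$ is the lowest Landau level for a field $B>0$, and $\Psi:\CC\to\CC^2$ is smooth with $c\le|\Psi|\le C$. Since $JD(\alpha)J^{-1}=-D(\alpha)^*$, the $4\times2$ matrix function $\Xi=\diag(\Psi,J\Psi)$ is an isomorphism from $\mathcal L\oplus\overline{\mathcal L}$ onto $\ran P$. It satisfies $\Xi^*\Xi=|\Psi|^2$.

Choose Euclidean coordinates $(y_1,y_2)$ in which $\{x_j<b\}=\{y_1>0\}$. We absorb a gauge factor into $\Psi$ and orient $y_2$ suitably. Then $\mathcal L$ and $\overline{\mathcal L}$ consist of the $L^2$ superpositions of the functions $e^{iky_2}\varphi(y_1-k/B)$ and $e^{iky_2}\varphi(y_1+k/B)$, respectively, where $\varphi$ is the normalized multiple of $e^{-By^2/2}$.

Let $s$ be smooth, odd and non-decreasing, with $|s(y_1)|=1$ when $|x_j-b|\ge1$. With $\sigma_1=\left(\begin{smallmatrix}0&1\\ 1&0\end{smallmatrix}\right)$, set
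\[
W=|\Psi|^{-2}s(y_1)+\tfrac12|\Psi|^{-4}\,\Xi\sigma_1\Xi^* .
\]
Then $\pm W\ge\frac12|\Psi|^{-2}$ where $s=\pm1$, and $\Xi^*W\Xi=s+\frac12\sigma_1$. The compression of the latter to $\mathcal L\oplus\overline{\mathcal L}$ is multiplication by
\[
\begin{pmatrix}a(k)&\frac12e^{-k^2/B}\\ \frac12e^{-k^2/B}&-a(k)\end{pmatrix},\qquad a(k)=\int s(y)\varphi(y-k/B)^2\,dy .
\]
The square of this matrix is $a(k)^2+\frac14e^{-2k^2/B}$. It is bounded below because $|a(k)|\to1$ as $|k|\to\infty$. Thus $PWP$ is invertible on $\ran P$, with bounds independent of $b$. It remains to normalize $W$.
\end{proof}

\begin{lemm}[Decay]\label{lemm:decay}
For each $M$ there are $a,\nu_M,C>0$ with the following property. Let $W\in\mathcal W_M$, $0<\nu\le\nu_M$ and $r\ge4$. If $(H_0+\nu W)\psi=0$ in $\Lambda_{2r}(y)$, then
\[
\Vert\psi\Vert_{\Lambda_4(y)}\le C\nu^{-1}e^{-ar}\Vert\psi\Vert_{\Lambda_{2r}(y)} .
\]
\end{lemm}

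The point of this Combes-Thomas estimate is that $a$ does not depend on $\nu$.

\begin{proof}
Let $S$ be the inverse of $H_0$ on $\ran(1-P)$, extended by zero. Then
\[
A:=(\nu^{-1}P+S)(H_0+\nu W)=(1-P)+PW+\nu SW .
\]
The operator $(1-P)+PW$ is block triangular with invertible diagonal blocks. It is therefore bounded below by a constant $c(M)>0$.

Both $P$ and $S$ are integrals of the resolvent of $H_0$ over the circle of radius $\Eg/2$. Let $\varphi=-a\min(|\bullet-y|,r)$. Since $e^\varphi H_0e^{-\varphi}=H_0+\mathcal O(a)$, conjugation by $e^\varphi$ changes $P$ and $S$ by $\mathcal O(a)$. For small $a$ and $\nu$ we obtain
\[
\Vert e^\varphi f\Vert\le C\Vert e^\varphi Af\Vert\le C\nu^{-1}\Vert e^\varphi(H_0+\nu W)f\Vert,\qquad f\in H^1 .
\]
Apply this to $f=\zeta\psi$, where $\zeta\in C_c^\infty(\Lambda_{2r}(y))$ equals one on $\Lambda_{2r-2}(y)$.
\end{proof}

\subsection{The random potential}
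We choose $\lambda_1<\Eg/4$ with $2\lambda_1\le\nu_2$, where $\nu_2$ is the constant of Lemma \ref{lemm:decay} for $M=2$. The construction depends on an intensity $\kappa\ge1$, on small numbers $\vartheta,\varepsilon>0$, and on a large integer $L$. They will be chosen in this order, and only $L$ depends on $\lambda_0$. We set $r=\sqrt L$.

Let $h$ be smooth and even, with $0\le h\le1$, $h=1$ for $|x|\le L-1$ and $h=0$ for $|x|\ge L+1$. Let $t:\RR\to[\varepsilon,1-\varepsilon]$ be smooth, $\vartheta$-periodic and onto. Let $0\le\rho_1\le1$ be smooth, equal to one on
\[
\{|x_1-L|\le3r,\ |x_2|\le(1-\vartheta)L\},
\]
and supported within distance one of this set. With the wall $W_1$ of Lemma \ref{lemm:wall} for the line $x_1=L$, put
\[
G_1=\rho_1\big(t(x_2/L)+\varepsilon W_1-h\big).
\]
Define $G_2$ in the same way, with the two coordinates exchanged. Finally, set
\[
v=h+\sum_{j=1}^2\big(G_j+\PT\,G_j\,\PT\big),\qquad u=(5L)^{-2}v .
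\]
For large $L$ the four corrections have disjoint supports, and $0\le v\le1$. At distance more than $4r$ from the boundary of $[-L,L]^2$, the potential $v$ is the indicator function of this square. Hence $1\le\sum_\gamma v(\bullet-\gamma)\le25L^2$, and $u$ has the properties stated in Theorem \ref{theo:loc}.

We declare each $\gamma\in\Gamma$ \emph{active} with probability $\kappa L^{-2}$, independently. Let $Y_\gamma$ be uniform on $[\frac14,\frac12]$ if $\gamma$ is active, and zero otherwise. We set
\[
X_\gamma=Y_\gamma+L^{-3}Z_\gamma,
\]
with independent $Z_\gamma$ uniform on $[0,1]$. Then $\Vert g\Vert_\infty\le L^3$. We take $\delta=\lambda_0L^{-3}/25$.

The spectrum of $H$ in $I$ lies in $[-2\lambda,2\lambda]$, so we fix $E$ in the latter interval. With $\mu=\lambda(5L)^{-2}$ and $e=E/\mu$ we have
\begin{equation}\label{eq:rescaled}
H-E=H_0+\mu\mathcal V,\qquad \mathcal V=\sum_\gamma Y_\gamma v(\bullet-\gamma)-e+\mathcal O(L^{-1}).
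\end{equation}

\subsection{The ingredients of the multi-scale analysis}
For a box $\Lambda$, let $H_\Lambda$ be the restriction of $H$ with periodic boundary conditions. We use the following result of Germinet and Klein \cite[Sec.~3]{GK01}. Assume their hypotheses SGEE, SLI, EDI, IAD, NE and W near $E$, with a Wegner bound proportional to $|\Lambda|^2$. Assume also that
\begin{equation}\label{eq:GK}
\limsup_{\ell\to\infty,\ \ell\in6\mathbb N}\mathbf P\Big(\big\Vert\indic_{\Lambda_{\ell/3}}(H_{\Lambda_\ell}-E)^{-1}\indic_{\Lambda_{\ell-1}\setminus\Lambda_{\ell-3}}\big\Vert\le\ell^{-5}\Big)=1 .
\end{equation}
Then the conclusions of Theorem \ref{theo:loc} hold in a neighbourhood of $E$.

The first three hypotheses hold for Dirac operators with bounded potentials; see \cite[Sec.~4.1]{BOV}. Independence at a distance follows from the compact support of $u$. For the last two, label the eigenvalues $E_j$ of $H_{\Lambda_\ell}$ increasingly and continuously in $X$. The potential is uniformly bounded, so only $\mathcal O(\ell^2)$ of them can enter $I$. This gives NE. Each $E_j$ is non-decreasing in every $X_\gamma$, and $\sum_\gamma\partial_{X_\gamma}E_j\ge\mu$ almost everywhere. For an interval $I'\subset I$, integration in $X_\gamma$ gives $\mathbf E[\indic_{I'}(E_j)\partial_{X_\gamma}E_j]\le\Vert g\Vert_\infty|I'|$. Therefore, for large $L$,
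\[
\mathbf E\tr\indic_{I'}(H_{\Lambda_\ell})\le C\mu^{-1}L^3\ell^2(\ell+5L)^2|I'|\le L^8\ell^4|I'| .
\]
This is W. In particular, if $\ell\ge L$ and $\Lambda$ has side at most $6\ell$, then
\begin{equation}\label{eq:nonres}
\mathbf P\big(\Vert(H_\Lambda-E)^{-1}\Vert>\ell^{13}\big)\le C/\ell,
\end{equation}
with $C$ independent of $L$. We combine this with the bound
\begin{equation}\label{eq:cutoff}
\Vert\zeta\psi\Vert\le C\Vert(H_\Lambda-E)^{-1}\Vert\,\big\Vert|\nabla\zeta|\psi\big\Vert,
\end{equation}
which holds whenever $(H-E)\psi=0$ in $\Lambda$ and $\zeta\in C_c^\infty(\Lambda)$.

\begin{defi}
The box $\Lambda_\ell(y)$ is \emph{opaque} if every $L^2$ solution of $(H-E)\psi=0$ in it satisfies $\Vert\psi\Vert_{\Lambda_{\ell/2}(y)}\le\ell^{-20}\Vert\psi\Vert_{\Lambda_\ell(y)}$. We denote by $p(\ell)$ the probability that $\Lambda_\ell$ is not opaque.
\end{defi}

\begin{lemm}[Initial scale]\label{lemm:initial}
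For every $p_*>0$ there are $\kappa,\vartheta,\varepsilon$ such that $p(20L)\le p_*$ for all large $L$, uniformly in $E$, $\lambda$ and $R$.
\end{lemm}

\begin{lemm}[Change of scale]\label{lemm:step}
There is $C$, independent of $L$, such that $p(60\ell)\le120^4p(\ell)^2+C/\ell$ for large $L$ and all even $\ell\ge20L$.
\end{lemm}

We first deduce the theorem and then prove the two lemmas.

\begin{proof}[Proof of Theo.\ \ref{theo:loc}]
Take $p_*=120^{-4}/2$ and $\ell_k=60^k\cdot20L$. For large $L$, induction gives
\[
p(\ell_{k+1})\le\tfrac12p(\ell_k)+C/\ell_k\le p_* .
\]
Hence $p(\ell_k)\to0$. Put $\ell=\ell_k+6$. If $f$ is supported in $\Lambda_{\ell-1}\setminus\Lambda_{\ell-3}$, then $(H_{\Lambda_\ell}-E)^{-1}f$ solves the homogeneous equation in $\Lambda_{\ell_k}$. By opacity and \eqref{eq:nonres}, the norm in \eqref{eq:GK} is at most $\ell_k^{-7}$ with probability tending to one. Thus \eqref{eq:GK} holds for every $E\in[-2\lambda,2\lambda]$. We conclude by compactness.
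\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:initial}]
Only the sites with $|\gamma|\le12L$ influence $\Lambda=\Lambda_{20L}$, and we consider only these.

\emph{Step 1: a likely event.} We require the following.
\begin{enumerate}
\item[(a)] Each of the $24^2$ closed squares of side $L$ tiling $\{|x|\le12L\}$ contains an active site, and there are at most $n$ active sites.
\item[(b)] For $j=1,2$, the numbers $\gamma_j\pm L$ with $\gamma$ active are at least $5\vartheta L$ apart.
\item[(c)] $|\sum_{\gamma\in A}Y_\gamma-e|\ge\varepsilon$ for every non-empty set $A$ of active sites.
\item[(d)] $\Vert(H_\Lambda-E)^{-1}\Vert\le(20L)^{13}$.
\end{enumerate}
Condition (a) fails with probability at most $24^2e^{-\kappa}+25^2\kappa/n$. Condition (b) fails with probability at most $C\kappa^2(\vartheta+L^{-1})$. Given (a), condition (c) fails with probability at most $2^n\cdot8\varepsilon$. We choose $\kappa$, then $n$, then $\vartheta$ and $\varepsilon$. By \eqref{eq:nonres}, all four conditions then hold with probability at least $1-p_*$ for large $L$. We assume them from now on.

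Call a point $y$ \emph{insulating} if $\Lambda_{2r}(y)\subset\Lambda$ and $H-E$ agrees on $\Lambda_{2r}(y)$ with $H_0+\nu W$, for some $W\in\mathcal W_M$ and $\mu\le\nu\le\nu_M$. Here $M$ is either $2$ or a large constant depending only on $n$ and $\varepsilon$. We claim that there is a closed curve of insulating points that winds once around $\Lambda_{10L}$, at distance at least $L/2$ from it.

If $|e|\ge2n+2$, then by \eqref{eq:rescaled} we have $H-E=H_0+|E|W$ on $\Lambda$ with $\frac12\le\pm W\le\frac32$. Since $\mu\le|E|\le\nu_2$, the curve $|x|=7L$ will do. We may therefore assume that $|e|<2n+2$, and we take $\nu=\mu$.

\emph{Step 2: the cells.} The lines $x_j=\gamma_j\pm L$, with $\gamma$ active, cut the plane into rectangular cells. By (a) and (b), the cells meeting $\Lambda$ have sides of length between $5\vartheta L$ and $2L$. Each lies in at least one square $\gamma+[-L,L]^2$ with $\gamma$ active. The \emph{height} of a cell is the sum of $Y_\gamma$ over these squares. By (c), it differs from $e$ by at least $\varepsilon$.

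The \emph{core} of a cell is the set of its points at distance at least $\vartheta L$ from its boundary. Within distance $r$ of the core, $\mathcal V$ equals the height minus $e$, up to $\mathcal O(L^{-1})$. So the core of each cell contained in $\Lambda$ is insulating.

\emph{Step 3: the gates.} Consider two cells in $\Lambda$ with a common side. Let $y$ be a point of this side at distance at least $2\vartheta L$ from its ends. Let $\sigma_y$ be the segment of length $2\vartheta L$ centred at $y$, in the other coordinate direction. It joins the two cores. We show that $\sigma_y$ is insulating for some choice of $y$.

If the side is not on the boundary of an active square, then $\mathcal V$ is constant up to $\mathcal O(L^{-1})$ within distance $r$ of $\sigma_y$, and any $y$ works. Otherwise, by (b), the side lies on the boundary of exactly one active square. Within distance $r$ of $\sigma_y$ we then have
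\[
\mathcal V=Y_\gamma\big(v(\bullet-\gamma)-\tau\big)+\mathcal O(L^{-1}),\qquad \tau=(e-b)/Y_\gamma,
\]
where $b$ and $b+Y_\gamma$ are the two heights. By (c), $\tau$ has distance at least $\varepsilon$ from $\{0,1\}$. If $\tau\notin[0,1]$, then $\pm(v-\tau)\ge\varepsilon$, and again any $y$ works.

There remains the case $\tau\in[\varepsilon,1-\varepsilon]$. By the symmetries of the construction we may assume that $\gamma=0$ and that the side lies on $x_1=L$. The admissible $y$ fill an interval of length at least $\vartheta L$, so we can choose one with $t(y_2/L)=\tau$. Within distance $r$ of $\sigma_y$ we obtain
\[
v-\tau=(1-\rho_1)(h-\tau)+\rho_1\varepsilon W_1+\mathcal O(r/L).
\]
Up to the error term, this equals $\varepsilon W_1$ for $|x_1-L|\le3r$. It is at least $\varepsilon/M_0$ for $x_1\le L-1$, and at most $-\varepsilon/M_0$ for $x_1\ge L+1$. Every box of side $2r$ centred on $\sigma_y$ lies in one of these three regions. Hence $\sigma_y$ is insulating for large $L$.

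\emph{Step 4: the circuit.} The cells meeting the curve $|x|=15L/2$ contain a ring of adjacent cells, which lies in $11L/2\le|x|\le19L/2$. Cores are convex, so we can join successive gates inside them. This proves the claim.

Let $\Omega$ be the component of the complement of the curve that contains $\Lambda_{10L}$. Let $\zeta$ be a mollification of $\indic_\Omega$ whose gradient is supported within distance one of the curve. By (d), \eqref{eq:cutoff} and Lemma \ref{lemm:decay}, every solution in $\Lambda$ satisfies
\[
\Vert\psi\Vert_{\Lambda_{10L}}\le CL^{14}\mu^{-1}e^{-a\sqrt L}\Vert\psi\Vert_\Lambda .
\]
Here $a$ and $C$ do not depend on $L$, and $\mu^{-1}\le25L^2/\lambda_0$. So $\Lambda$ is opaque for large $L$.
\end{proof}

The next proof is the usual first step of multi-scale analysis. We include it because we need constants independent of $L$.

\begin{proof}[Proof of Lemma \ref{lemm:step}]
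Consider the points $y\in\frac\ell2\ZZ^2$ with $|y|\le29\ell$. There are fewer than $120^2$ of them. Call $y$ bad if $\Lambda_\ell(y)$ is not opaque. These events are independent for points at distance at least $2\ell$. Hence, outside an event of probability at most $120^4p(\ell)^2+C/\ell$, there is $y_0$ such that all bad points satisfy $|y-y_0|\le3\ell/2$, and $\Vert(H_{\Lambda_{6\ell}(y_0)}-E)^{-1}\Vert\le\ell^{13}$.

Let $\psi$ be a solution in $\Lambda_{60\ell}$, and put $m(y)=\Vert\psi\Vert_{\Lambda_{\ell/2}(y)}$ and $q=3\ell^{-20}$. If $y$ is not bad, then
\[
m(y)\le q\max_{|y'-y|\le\ell/2}m(y').
\]
If $y$ is bad and $|y|\le21\ell$, then \eqref{eq:cutoff} in $\Lambda_{6\ell}(y_0)$ gives
\[
m(y)\le C\ell^{13}\max_{|y'-y_0|=3\ell}m(y').
\]
Starting from such a $y'$, we can apply the first inequality twice. Since $C\ell^{13}q\le1$, we find in both cases
\[
m(y)\le q\max_{|y'-y|\le6\ell}m(y'),\qquad |y|\le21\ell .
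\]
Two applications of this bound, starting from $|y|\le15\ell$, give $\Vert\psi\Vert_{\Lambda_{30\ell}}\le61q^2\Vert\psi\Vert_{\Lambda_{60\ell}}$. Finally, $61q^2\le(60\ell)^{-20}$ for large $\ell$.
\end{proof}

\section{Integrated DOS and Wegner estimate}\label{sec:wegner}

We replace monotonicity by two facts. Every eigenvalue responds to the random variables, in one direction or the other. On the other hand, a single variable cannot move eigenvalues through a short interval too often. A lower bound on the response was also the starting point of Erd\H os and Hasler \cite{EH12} for random magnetic fields. Their estimate has a higher power of the volume, and it is the second fact that avoids this loss.

\begin{lemm}\label{lemm:response}
There are $N_0$ and $c>0$ such that, for $N\ge N_0$, every normalized eigenfunction $\psi$ of $H_\ell$ with eigenvalue in $K$ satisfies $\sum_{n,a}|\langle\psi,u_{n,a}\psi\rangle|\ge c$.
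\end{lemm}

\begin{lemm}\label{lemm:crossing}
Fix $N$, let $u=u_{n,a}$, and fix all variables except $s=X_{n,a}$. Let $I=[E-\eta,E+\eta]\subset K$ with $\eta\le1$. For each $\beta<1$ there is a function $F$ with $\int_{-1}^1F(s)\,ds\le C_\beta\eta^\beta$ such that
\[
\sum_j|\langle\psi_j,u\psi_j\rangle|\le F(s)
\]
for every orthonormal eigenbasis $(\psi_j)$ of $\ran\indic_I(H_\ell)$. The constant does not depend on $\ell$, $n$ or the fixed variables.
\end{lemm}

\begin{proof}[Proof of Theo.\ \ref{theo:wegner}]
By Lemma \ref{lemm:response},
\[
c\tr\indic_I(H_\ell)\le\sum_{n,a}\sum_j|\langle\psi_j,u_{n,a}\psi_j\rangle| .
\]
There are $dN^2\ell^2$ pairs $(n,a)$. For each of them we apply Lemma \ref{lemm:crossing} and integrate in $X_{n,a}$ first. The statement on the IDS follows because $\mathcal N$ is the vague limit of the normalized expected eigenvalue counting measures.
\end{proof}

\subsection{Response of eigenvalues}
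\begin{proof}[Proof of Lemma \ref{lemm:response}]
The potential is bounded independently of $N$ and $\ell$, so $\Vert\nabla\psi\Vert\le C$. Every quadratic expression in $\psi$, in particular $F_a=\psi^*e_a\psi$, therefore has its gradient bounded in $L^1$. We apply the Poincar\'e inequality on discs of radius $C/N$ about the points $n$. They contain the supports of the $u_{n,a}$ and cover the torus with bounded overlap. This gives
\[
\Vert F_a\Vert_{L^1}\le C\sum_n|\langle\psi,u_{n,a}\psi\rangle|+C/N .
\]
It remains to bound $\sum_a\Vert F_a\Vert_{L^1}$ from below, independently of $N$.

In Case 1, the matrix $A=\psi\psi^*-(\mathcal C\psi)(\mathcal C\psi)^*$ lies in $\mathfrak p$ at every point. Since $\mathcal C^2=-1$, the vectors $\psi$ and $\mathcal C\psi$ are pointwise orthogonal. Thus $\Vert A\Vert=|\psi|^2$ and $\psi^*A\psi=|\psi|^4$. It follows that $\sum_a|F_a|\ge c|\psi|^2$.

In Case 2, write $\psi=(\psi_1,\psi_2)$ with $\psi_j\in\CC^2$. Then $\sum_a|F_a|\ge c|\psi_1||\psi_2|$. The eigenvalue equation gives
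\[
q:=(E+m)|\psi_2|^2-(E-m)|\psi_1|^2=2D_{\bar z}(\psi_2^*\psi_1),
\]
because the off-diagonal potential cancels. Mollifying at scale $h$, we obtain
\[
\Vert q\Vert_{L^1}\le Ch+Ch^{-1}\int|\psi_1||\psi_2| .
\]
Since $E\pm m$ stay away from zero, we also have $|\psi|^2\le C(|q|+|\psi_1||\psi_2|)$. A small fixed $h$ now gives $\int|\psi_1||\psi_2|\ge c$.
\end{proof}

\subsection{Counting crossings}
\begin{proof}[Proof of Lemma \ref{lemm:crossing}]
Write $H_\ell=A+su$ and $\Pi=\indic_I(H_\ell)$. Let $E_j$ be the eigenvalue of $\psi_j$.

\emph{Step 1: reduction to finite rank.} Take a square of fixed size containing $\supp u$, and a real smooth cutoff $\rho$ supported in it with $\rho u=u$. Let $\pi$ be the projection onto the Fourier modes of this square with frequency at most $\omega\ge1$. Put
\[
T=\rho\,\pi u\pi\,\rho,\qquad B=(1-\pi)u+\pi u(1-\pi)\rho,\qquad\text{so that }u-T=\rho B .
\]
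The operator $T$ is self-adjoint, uniformly bounded, independent of $s$, and of rank $r\le C\omega^2$.

By elliptic regularity, $\rho\Pi$ and $u\Pi$ map $L^2$ into $H^k$ of the square, with uniform bounds for every $k$. For $k\ge2$ this gives $\Vert\rho\Pi\Vert_2\le C$ and $\Vert B\Pi\Vert_2\le C_k\omega^{1-k}$. We choose $\omega$ such that
\begin{equation}\label{eq:rank}
\Vert B\Pi\Vert_2\le\eta^2,\qquad r\le C_k\eta^{-4/(k-1)} .
\end{equation}

Let $G=G(s)=(A+sT-E+i\eta)^{-1}$. Then
\[
(E_j-E+i\eta)G\psi_j=\psi_j+f_j,\qquad (E_j-E-i\eta)G^*\psi_j=\psi_j+f_j',
\]
where $f_j=sG\rho B\psi_j$ and $f_j'=sG^*\rho B\psi_j$. By \eqref{eq:rank}, $\sum_j(\Vert f_j\Vert^2+\Vert f_j'\Vert^2)\le C\eta^2$. Moreover,
\[
|\langle\psi_j+f_j',T(\psi_j+f_j)\rangle|\le2\eta^2|\langle\psi_j,GTG\psi_j\rangle| .
\]
We sum over $j$ and use the Cauchy-Schwarz inequality, with $\Vert T\Pi\Vert_2\le C$. We also use $\sum_j|\langle\psi_j,\rho B\psi_j\rangle|\le C\eta^2$. Since $\partial_sG=-GTG$, the result is
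\[
\sum_j|\langle\psi_j,u\psi_j\rangle|\le F(s):=2\eta^2\Vert\partial_sG(s)\Vert_1+C\eta .
\]

\emph{Step 2: the variation of a rational function.} By the resolvent identity, $\eta(G(s)-G(0))$ has range in $G(0)\ran T$ and vanishes on the orthogonal complement of $G(0)^*\ran T$. In fixed orthonormal bases of these two spaces it is an $r\times r$ matrix. Its entries are bounded by $2$ for real $s$. By Cramer's rule they are rational functions of $s$ of degree at most $r$.

The real and imaginary part of each entry is therefore either constant or takes each value at most $2r$ times. Its total variation is at most $8r$. Summing over the entries, we find
\[
\int_{-1}^1\eta\Vert\partial_sG(s)\Vert_1\,ds\le16r^3 .
\]
By \eqref{eq:rank}, $\int_{-1}^1F\le C_k\eta^{1-12/(k-1)}$. We conclude by taking $k$ large.
\end{proof}

\section{Delocalization at zero energy}\label{sec:deloc}

Let $\Phi(z)=z/\langle z\rangle$ and $w(z)=\langle z\rangle^{-1}$. We call a bounded self-adjoint operator $A$ \emph{local} if $[A,\Phi]$ is compact. Two local projections $P,P'$ are \emph{comparable} if $w(P-P')$ is compact. Appendix \ref{app:index} assigns to them an integer $\nu(P,P')$, the difference of their Hall conductances. We have to work with differences because Dirac operators are unbounded below. Our reference projections are
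\[
P_\pm=\indic_{(-\infty,0)}(H(\pm1,0,0)).
\]

\subsection{The parity obstruction}
We need two lemmas, which we prove after the theorem.

\begin{lemm}\label{lemm:UV}
Let $H$ and $H'$ differ from $H(0,0,0)$ by potentials. If $f$ is real and continuous on $[-\infty,\infty]$, then $f(H)$ is local and depends norm-continuously on the potential. For all $E,E'$, the operator $w(\indic_{(-\infty,E)}(H)-\indic_{(-\infty,E')}(H'))$ is compact.
\end{lemm}

\begin{lemm}\label{lemm:local}
If \eqref{eq:sobolev} holds, then $\indic_{(-\infty,E)}(H)$ is almost surely local.
\end{lemm}

\begin{proof}[Proof of Theo.\ \ref{theo:parity}]
Suppose that $0$ is a localized Fermi energy, and let $P=\indic_{(-\infty,0)}(H)$. By the two lemmas, $P$, $P_+$ and $P_-$ are almost surely local and comparable. The integer $\nu(P,P_+)$ is measurable, and it is invariant under translations by Proposition \ref{prop:index}(2). By ergodicity it is almost surely equal to a constant $n$.

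Since $\mathcal C$ anticommutes with $H$ and $\ker H=0$, we have $\mathcal CP\mathcal C^{-1}=1-P$. The same holds for $P_+$. By Proposition \ref{prop:index}(4), $n$ is even.

In the setting of (1), $\PT\,P\,\PT$ has the same law as $P$. Also $\PT\,P_-\,\PT=P_+$. Parts (3) and (1) of Proposition \ref{prop:index} give, almost surely,
\begin{equation}\label{eq:odd}
n=\nu(\PT\,P\,\PT,P_+)=-\nu(P,P_-)=-n-\nu(P_+,P_-).
\end{equation}
As $\nu(P_+,P_-)=\pm2$, the number $n$ is odd. This contradiction proves (1).

For (2), let $P_t'=\indic_{(-\infty,-E_0)}(H(0,\alpha,\alpha_0)+tV)$ with $0\le t\le1$. The energy $-E_0$ stays in a gap. By Lemma \ref{lemm:UV}, the $P'_t$ form a norm-continuous family of local projections, so $\nu(P_t',P_+)$ is constant. Since $P_0'$ commutes with $\PT$, the computation \eqref{eq:odd} shows that this constant is odd. By Proposition \ref{prop:index}(6),
\[
\ind(Q\Phi Q)=\nu(P,P_1')=n-\nu(P_1',P_+),
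\]
which is odd.
\end{proof}

\begin{rem}[Odd numbers of layers]
With $k$ layers in place of two, the same computation gives $\nu(P_+,P_-)=\pm k$. For odd $k$, equation \eqref{eq:odd} has no integer solution, and particle-hole symmetry is not needed. So \eqref{eq:sobolev} then fails at \emph{every} energy, for every bounded ergodic potential with $\PT$-invariant law. For one layer this criticality was predicted in \cite{OGM07}.
\end{rem}

\begin{proof}[Proof of Lemma \ref{lemm:UV}]
By Rellich's theorem, $w(H-i)^{-1}$ is compact. Hence $wf(H)$ is compact for every bounded Borel $f$ vanishing at infinity. For $b(x)=x/\langle x\rangle$ we have the strongly convergent integral
\[
b(H)=\frac1\pi\int_0^\infty\sum_\pm(H\pm i\langle t\rangle)^{-1}\,dt .
\]
The commutator $[H,\Phi]$ is multiplication by a function of size $\mathcal O(w)$. By the resolvent identity, $[b(H),\Phi]$ and $w(b(H)-b(H'))$ are integrals of compact operators of norm $\mathcal O(\langle t\rangle^{-2})$. They are therefore compact. In the same way, $\Vert b(H)-b(H')\Vert\le\Vert H-H'\Vert$.

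Polynomials in $b$ are dense in $C([-\infty,\infty])$, which proves the first statement. The second follows because $\indic_{(-\infty,E)}-(1-b)/2$ vanishes at infinity.
\end{proof}

The next lemma is a continuum version of a result of \cite{BES94}.

\begin{proof}[Proof of Lemma \ref{lemm:local}]
By Lemma \ref{lemm:UV} it suffices to treat $A=\chi(H)\indic_{(-\infty,E)}(H)$. Let $\tilde\Phi=\sum_{x\in\Gamma}\Phi(x)\indic_x$. Since $|\Phi-\tilde\Phi|\le Cw$ and $wA$ is compact, we may replace $\Phi$ by $\tilde\Phi$. With $A_{xy}=\indic_xA\indic_y$, the commutator $[\tilde\Phi,A]$ has the compact blocks $(\Phi(x)-\Phi(y))A_{xy}$, and
\[
|\Phi(x)-\Phi(y)|\le\frac{2|x-y|}{\max(\langle x\rangle,\langle y\rangle)} .
\]
For fixed $R$, the blocks with $|x-y|\le R$ therefore add up to a compact operator. Let $B_R$ be the remainder. It suffices to show that $\Vert B_R\Vert\to0$ in probability.

Let $\Omega_j=\{x\in\Gamma;\ 2^j\le\langle x\rangle<2^{j+1}\}$, and set
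\[
e_R(y)=\sum_{|x-y|>R}|x-y|^2\Vert A_{xy}\Vert_2^2,\qquad e_R^*=\sup_{k\ge0}4^{-k}\sum_{y\in\Omega_k}e_R(y).
\]
For $k\le j$, the block of $B_R$ from $\Omega_k$ to $\Omega_j$ has squared Hilbert-Schmidt norm at most $4\cdot4^{k-j}e_R^*$. Since $A=A^*$, the block from $\Omega_j$ to $\Omega_k$ obeys the same bound. The Schur test gives $\Vert B_R\Vert^2\le Ce_R^*$.

The field $e_R$ is stationary, so Wiener's maximal ergodic inequality gives $\mathbf P(e_R^*>t)\le Ct^{-1}\mathbf Ee_R(0)$. By \eqref{eq:sobolev}, this tends to zero as $R\to\infty$.
\end{proof}

\subsection{Dynamical delocalization}
\begin{proof}[Proof of Theo.\ \ref{theo:transport}]
The potential satisfies Assumption \ref{ass:ph}, and its law is invariant under $\PT$. By Theorem \ref{theo:wegner}, $\mathcal N(\{0\})=0$, so $\ker H=0$ almost surely. By Theorem \ref{theo:parity}(1), the expectation in \eqref{eq:sobolev} is infinite for $E=0$.

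Suppose that $\mathcal M(p,\chi,T)\le CT^\kappa$ for all $T\ge1$, with $0\le\kappa<p/2-1$. Choose $\beta<1$ with $\kappa<\beta(p/2-1)$. By taking adjoints and using stationarity, we see that $\mathbf EM(p,\chi,-t)\le C\mathbf EM(p,\chi,t)$. Hence
\begin{equation}\label{eq:slow}
\int_{-T}^T\mathbf EM(p,\chi,t)\,dt\le CT^{1+\kappa},\qquad T\ge1 .
\end{equation}

A dyadic partition of unity gives $\chi\indic_{(-\infty,0)}=\sum_{j\ge j_0}f_j$, where $f_j(E)=\chi(E)\varphi(2^jE)$ and $\varphi\in C_c^\infty((-\infty,0))$. There is a Schwartz function $\check\varphi$ such that
\[
f_j(H)=2^{-j}\int\check\varphi(2^{-j}t)\,e^{-itH}\chi(H)\,dt .
\]
The Cauchy-Schwarz inequality and \eqref{eq:slow} give the first of the following bounds, and Theorem \ref{theo:wegner} gives the second:
\[
\mathbf E\Vert\langle z\rangle^{p/2}f_j(H)\indic_0\Vert_2^2\le C2^{\kappa j},\qquad
\mathbf E\Vert f_j(H)\indic_0\Vert_2^2\le C2^{-\beta j} .
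\]
By H\"older's inequality,
\[
\mathbf E\Vert\langle z\rangle f_j(H)\indic_0\Vert_2^2\le C2^{-cj},\qquad c=\tfrac2p\big(\beta(\tfrac p2-1)-\kappa\big)>0 .
\]
Summing over $j$ with Minkowski's inequality, we obtain \eqref{eq:sobolev} for $E=0$. This is a contradiction.
\end{proof}

\begin{appendix}
\section{The flat band as a Landau level}\label{app:landau}

The following description is known; see \cite{TKV19,LTKV20,BHZ22,BHZ23}. We prove it in the form that we use.

\begin{lemm}\label{lemm:landau}
Let $\alpha$ be magic. There are $B>0$ and a smooth $\Psi:\CC\to\CC^2$, with $|\Psi|$ periodic and positive, such that
\[
\ker_{L^2(\CC)}D(\alpha)=\Psi\mathcal L,\qquad \mathcal L=\{fe^{-B|z|^2/4};\ f\text{ entire}\}\cap L^2(\CC).
\]
\end{lemm}

\begin{proof}
Locally, every solution of $D(\alpha)\psi=0$ is a smooth invertible matrix solution times a holomorphic vector. So a non-zero solution has isolated zeros, near which it is $(z-z_0)^k$ times a smooth non-vanishing function. The potential in $D(\alpha)$ is traceless, so the Wronskian $\det(\psi,\psi')$ of two solutions is entire.

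Since $\alpha$ is magic, there are a periodic solution $\psi_0\ne0$ and a Bloch solution $\psi_1\ne0$ with a non-trivial unitary multiplier. A bounded entire function with such a multiplier vanishes. Hence $\det(\psi_0,\psi_1)=0$, and $\psi_1=f\psi_0$ with $f$ meromorphic. For the same reason $f$ has poles. So $\psi_0$ has $n\ge1$ zeros per cell, counted with multiplicity.

Let $B=2\pi n/|\CC/\Gamma|$. A product of theta functions gives an entire function $\theta$ with exactly these zeros, for which $|\theta|e^{-B|z|^2/4}$ is periodic. Set $\Psi=e^{B|z|^2/4}\psi_0/\theta$. Then $\Psi\mathcal L\subset\ker D(\alpha)$. Conversely, for an $L^2$ solution $\psi$ the Wronskian $\det(\psi,\psi_0)$ is entire and square integrable, so it vanishes. Thus $\psi=f\psi_0/\theta$ with $f$ entire.
\end{proof}

\section{A relative Hall index}\label{app:index}

The construction is a version of the index of \cite{ASS94,BES94} for pairs of projections. Evenness under a particle-hole symmetry of square $-1$ is known for lattice models \cite{GS16}.

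Let $\overline\CC$ be the compactification of $\CC$ by a circle at infinity, which $\Phi$ identifies with the closed unit disc. By the Stone-Weierstrass theorem, a local operator commutes modulo compact operators with every function in $C(\overline\CC)$.

Let $P_1,\dots,P_k$ be pairwise comparable, and put $\Pi=P_1\oplus\dots\oplus P_k$. Let $\mathcal U:\overline\CC\to U(k)$ be continuous and diagonal on the circle. Then $[\mathcal U,\Pi]$ is compact, so $\Pi\mathcal U\Pi$ is Fredholm on $\ran\Pi$. Its index is additive under products of such functions $\mathcal U$, and invariant under homotopies. Since $\pi_2(U(k))=0$, it depends only on the values of $\mathcal U$ on the circle.

We define $\nu(P,P')$ as this index for $\Pi=P\oplus P'$ and the boundary values $\diag(e^{i\theta},e^{-i\theta})$. One possible choice is
\begin{equation}\label{eq:U}
\mathcal U=\begin{pmatrix}\Phi&iw\\ iw&\bar\Phi\end{pmatrix}.
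\end{equation}

\begin{prop}\label{prop:index}
For pairwise comparable local projections the following hold.
\begin{enumerate}
\item $\nu(P,P')+\nu(P',P'')=\nu(P,P'')$.
\item $\nu$ is norm-continuous, and it is unchanged if both projections are translated.
\item $\nu(\PT\,P\,\PT,\PT\,P'\,\PT)=-\nu(P,P')$.
\item If $\mathcal CP\mathcal C^{-1}=1-P$ and $\mathcal CP'\mathcal C^{-1}=1-P'$, then $\nu(P,P')$ is even.
\item $\nu(P_+,P_-)=\pm2$.
\item If $Q=P-P'$ is a projection, then $\nu(P,P')=\ind(Q\Phi Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On $P\oplus P'\oplus P''$, multiply the boundary values $\diag(e^{i\theta},e^{-i\theta},1)$ and $\diag(1,e^{i\theta},e^{-i\theta})$.

(2) The operator $\Pi\mathcal U\Pi+1-\Pi$ depends continuously on $\Pi$. Translating $\mathcal U$ does not change its boundary values.

(3) Conjugation by an antiunitary operator preserves the Fredholm index. Conjugation by $\PT$ replaces $\mathcal U(z)$ by $\overline{\mathcal U(-z)}$, which has the boundary values of $-\mathcal U^*$.

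(4) With \eqref{eq:U} we have $\mathcal C\mathcal U\mathcal C^{-1}=\mathcal U^*$, so $(\mathcal C\mathcal U)^2=-1$. The kernel of $\Pi\mathcal U\Pi$ consists of the $\psi\in\ran\Pi$ with $\mathcal U\psi\in\ker\Pi$. For such $\psi$ we have $\mathcal C\mathcal U\psi\in\ran\Pi$ and $\mathcal U\mathcal C\mathcal U\psi=\mathcal C\psi\in\ker\Pi$. The kernel thus carries an antiunitary map of square $-1$, and its dimension is even. The same argument with $\mathcal U^*$ applies to the cokernel.

(5) The two layers decouple, so it suffices to obtain $\pm1$ for one layer. Let $\zeta$ be the symbol of $2D_{\bar z}$. The negative eigenspaces of $\left(\begin{smallmatrix}\pm1&\bar\zeta\\ \zeta&\mp1\end{smallmatrix}\right)$ are spanned by the unit vectors
\[
e_+=\frac{(-\bar\zeta,\,1+\langle\zeta\rangle)}{\sqrt{2\langle\zeta\rangle(1+\langle\zeta\rangle)}},\qquad
e_-=\frac{(1+\langle\zeta\rangle,\,-\zeta)}{\sqrt{2\langle\zeta\rangle(1+\langle\zeta\rangle)}},
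\]
and $e_+^*e_-=-\Phi(\zeta)$. As Fourier multipliers, $e_\pm$ identify $L^2(\CC)$ with $\ran P_\pm$. Modulo compact operators, $\Pi\mathcal U\Pi$ then becomes the pseudodifferential operator with symbol
\[
\frac1{\langle z\rangle}\begin{pmatrix}z&-i\Phi(\zeta)\\ -i\overline{\Phi(\zeta)}&\bar z\end{pmatrix}\in S\Big(1,\frac{|dz|^2}{\langle z\rangle^2}+\frac{|d\zeta|^2}{\langle\zeta\rangle^2}\Big).
\]
This symbol has a bounded inverse outside a compact set. By the Fedosov-H\"ormander theorem \cite[Sec.~19.3]{H85}, the index is, up to sign, the degree of the symbol on a large sphere. After positive rescalings of $z$ and $\zeta$, that map is a diffeomorphism $S^3\to SU(2)$. Its degree is $\pm1$.

(6) We have $\Pi=(Q\oplus0)+(P'\oplus P')$. Since $wQ$ is compact, both summands commute with \eqref{eq:U} modulo compact operators. Their indices are $\ind(Q\Phi Q)$ and $\nu(P',P')$, and the latter vanishes by (1).
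\end{proof}
\end{appendix}

\end{document}
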